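\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Planar phase-field fracture with unilateral contact]
{The nonlocal limit of planar phase-field fracture with unilateral contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{49J45, 49Q20, 74R10, 74M15}
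\keywords{Phase-field fracture, non-interpenetration, $\Gamma$-convergence, relaxation, piecewise Korn inequality}

\begin{abstract}
We compute the $\Gamma$-limit, for convergence in measure, of the planar phase-field fracture model of Amor, Marigo, and Maurini, under Dirichlet conditions and with no a priori bound on the displacements. For bounded displacements the model is known to approximate Griffith's energy with a non-interpenetration constraint. Without the bound, the limit is a nonlocal functional on $GSBD^2$: cracks may overlap, provided that a rectifiable network joins them to cracks which open by at least the same area. The network costs its length if the residual stiffness is much smaller than $\eps^3$, and twice its length if the residual stiffness lies between the scales $\eps^3$ and $\eps$. The second functional is also the lower semicontinuous envelope of Griffith's energy under the contact condition. The proof combines piecewise Korn inequalities, a stream function, and a density result which keeps track of fluxes.
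\end{abstract}
\maketitle

\section{Introduction}

Most simulations of brittle fracture replace the crack by a thin layer of damaged material. A basic requirement on such a regularization is that the two lips of a crack should not pass through each other under compression. This paper determines what is left of that requirement, as the layer shrinks, in one of the most widely used planar models.

In the variational theory of \textsc{Francfort and Marigo} \cite{FM}, a displacement $u$ of a linearly elastic body $\Omega\subset\R^2$ with unit toughness has the energy
\begin{equation}\label{eq:griffith}
\int_\Omega W(e(u))\,dx+\Ha(J_u),
\end{equation}
where $e(u)$ is the strain and $J_u$ is the crack. Non-interpenetration is expressed by the contact condition
\begin{equation}\label{eq:CC}\tag{CC}
[u]\cdot\nu_u\ge0\qquad \Ha\text{-a.e.\ on }J_u .
\end{equation}
The usual regularization of \eqref{eq:griffith} \cite{AT,BFM} multiplies $W$ by the square of a phase field $v$, and it ignores \eqref{eq:CC}. \textsc{Amor, Marigo, and Maurini} \cite{AMM} proposed to exempt the energy $W^-$ of volumetric compression from damage. With $W^+=W-W^-$, their functional is
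\begin{equation}\label{eq:AMM}
\mathcal E_\eps(u,v)=\int_\Omega\big((v^2+\eta_\eps)W^+(e(u))+W^-(e(u))\big)\,dx+\int_\Omega\Big(\eps|\nabla v|^2+\frac{(1-v)^2}{4\eps}\Big)dx,
\end{equation}
where $\eta_\eps\ge0$ is a small residual stiffness. See \cite{V} for a comparison of this and other energy splits.

Without the split, convergence to \eqref{eq:griffith} was first proved for bounded displacements \cite{Ch}. The bound is not a consequence of the energy, since elasticity has no maximum principle. It was weakened in \cite{Iu} and removed by \textsc{Chambolle and Crismale} \cite{CC1}, who obtained $\Gamma$-convergence in measure, with Dirichlet data, in the space $GSBD$ of \cite{DM}. For the split model the reference result is due to \textsc{Chambolle, Conti, and Francfort} \cite{CCF}. In the plane, for bounded displacements and convergence in Lebesgue norms, they showed that the limit of \eqref{eq:AMM} is \eqref{eq:griffith} constrained by \eqref{eq:CC}. A discrete version, again under an $L^\infty$ bound, is given in \cite{CSS}. To our knowledge, the limit of \eqref{eq:AMM} in the setting of \cite{CC1} has remained unknown.

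We show that this limit is not the constrained Griffith energy. Fully damaged material resists compression but not shear, so it can be pumped along a crack at high speed. Such a flow is invisible in measure, yet it carries a finite area from one place to another. We call a rectifiable set $\Gamma$ a \emph{drain} for $u$ if the total crack opening is nonnegative in every region whose boundary avoids $\Gamma$, see Definition~\ref{def:drain}. For $\kappa\in\{1,2\}$ we set
\begin{equation}\label{eq: limit}
\mathcal F_\kappa(u)=\int_\Omega W(e(u))\,dx+\inf\big\{\Ha(J_u\setminus\Gamma)+\kappa\Ha(\Gamma):\ \Gamma\text{ is a drain for }u\big\}.
\end{equation}
In short form, our results are the following. The precise statements are Theorems~\ref{th:lower} and~\ref{th:upper} and Corollary~\ref{cor:relax}.

\begin{theorem}\label{th:meta1}
Under Dirichlet conditions, and with respect to convergence in measure, $\mathcal E_\eps$ $\Gamma$-converges to $\mathcal F_1$ if $0\le\eta_\eps\ll\eps^3$, and to $\mathcal F_2$ if $\eps^3\ll\eta_\eps\ll\eps$.
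\end{theorem}

\begin{theorem}\label{th:meta2}
The lower semicontinuous envelope of \eqref{eq:griffith}, restricted to displacements in $SBD$ which satisfy \eqref{eq:CC}, is $\mathcal F_2$.
\end{theorem}

The weight $\kappa$ counts the cracks needed to transport material. If the residual stiffness is very small, one damaged layer is enough. Otherwise the material has to slide as a rigid strip between two layers. The effect is visible in minimal energies: in Example~\ref{ex:min} the phase-field model needs only about half the energy of the constrained problem which it is meant to approximate.

The method comes from the work of \textsc{Almi, Davoli, and Friedrich} \cite{ADF} on a different question, the linearization of the Ciarlet--Ne\v{c}as condition. They observed that a limit can violate \eqref{eq:CC} if a thin strip escapes between two cracks. They excluded this for energy-convergent sequences by means of the piecewise Korn--Poincar\'e inequality of \cite{FS}, which bounds the displacement on both sides of a single crack. For recovery sequences they first open the crack slightly, then confine the violation of \eqref{eq:CC} to a short set, and finally cut that set out. We use both ideas. The first, applied on lines, gives the weight $\kappa$ in the lower bound. The second organizes the upper bound. In \cite{ADF} the pieces which are cut out can be moved far away. In a linear model this is impossible, and we have to balance the flux on each cluster of such pieces.

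The drain itself is found as the jump set of a limiting stream function. In these terms, the weights $1$ and $\kappa$ are those of creases and jumps in the Blake--Zisserman functional, where a jump can be imitated by two creases \cite{AFM}. A phase field coupled with a divergence constraint was used on purpose in \cite{CFM} to approximate the Steiner problem. Here the same coupling arises by itself.

Some cases are not covered. If $\eta_\eps$ is of the exact order $\eps^3$, we only show that the lower and upper $\Gamma$-limits lie between $\mathcal F_1$ and $\mathcal F_2$. The domain is planar and star-shaped, and the datum is prescribed on its whole boundary. We also do not study sequences which diverge on a set of positive measure.

Section~\ref{sec:prel} fixes the notation and recalls three Korn-type inequalities. Section~\ref{sec:results} contains the definitions, the main results, and two examples. Section~\ref{sec:blow} describes the blow-up around crack points. The lower and upper bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.

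\section{Preliminaries and notation}\label{sec:prel}

\subsection{Basic notation}
Throughout, $\Omega\subset\R^2$ is a bounded Lipschitz domain with $t\overline\Omega\subset\Omega$ for all $t\in(0,1)$, and $Q$ is an open square containing $\overline\Omega$. We write $|E|$, $\partial^*E$, and $\Per(E)$ for the area, the essential boundary, and the perimeter of a set $E$, and $\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$. A \emph{rigid motion} is an affine map with skew-symmetric gradient. We often use that an affine map is bounded on a square by its supremum on any subset of given positive area. A \emph{polygon} is a finite union of closed triangles. A \emph{rectifiable set} is a countably $\Ha$-rectifiable Borel set of finite length.

A family of lines is \emph{full} if, in every direction, it contains almost every line. Countable intersections of full families are full. If $K$ is rectifiable with normal $\nu_K$, then integration over the lines $\ell$ with direction $\xi\in\mathbb S^1$ gives
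\begin{equation}\label{eq:area}
\int\#(K\cap\ell)\,d\ell=\int_K|\nu_K\cdot\xi|\,d\Ha\le\Ha(K).
\end{equation}
We refer to \cite{AFP} for $SBV$ functions, their slices, and Caccioppoli partitions.

\subsection{Function spaces}
The space $GSBD^2$ consists of the fields $u\in GSBD$ with $e(u)\in L^2$ and $\Ha(J_u)<\infty$, see \cite{DM}. Such a field has one-sided traces at $\Ha$-a.e.\ point of a rectifiable set. We write $\dv u=\tr e(u)$ for the pointwise divergence and $\Dv$ for the distributional one. We denote by $GSBD^2_0$ the fields in $GSBD^2(\R^2)$ which vanish outside $\Omega$. For a fixed datum $h\in H^1(\R^2;\R^2)$ we set $GSBD^2_h=h+GSBD^2_0$. Jumps on $\partial\Omega$ are thus part of $J_u$.

We use the following consequence of \cite[Theorem~1.1]{CC2}. If $\|e(z_k)\|_{L^2}+\Ha(J_{z_k})$ is bounded in $GSBD^2_0$ and $z_k\to z$ in measure, then $z\in GSBD_0^2$ and $e(z_k)\rightharpoonup e(z)$ in $L^2$.

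\subsection{Korn-type inequalities}
The first inequality is part of the main result of \cite{Fr}.

\begin{proposition}[Piecewise Korn inequality]\label{prop:F}
For every $z\in GSBD^2(Q)$ there are a Caccioppoli partition $(P_j)_j$ of $Q$ and rigid motions $a_j$ such that, with $C=C(Q)$,
\[
\sum\nolimits_j\Per(P_j)\le C(1+\Ha(J_z)),\qquad \|z-a_j\|_{L^\infty(P_j)}\le C\|e(z)\|_{L^2(Q)}\quad\text{for all }j.
\]
\end{proposition}

The tails $E_N=\bigcup_{j>N}P_j$ of a Caccioppoli partition satisfy $|E_N|+\Per(E_N)\to0$. By \eqref{eq:area}, the lines of a full family meet only finitely many $P_j$. In particular, $z$ is bounded on each line of a full family. Moreover, by \cite[Theorem~4.17]{AFP} and the standard density theorems, for $\Ha$-a.e.\ $x_0$ there is a set $E=E_N$ such that
\begin{equation}\label{eq:E}
z\in L^\infty(Q\setminus E),\qquad |E\cap B_\rho(x_0)|=o(\rho^2),\qquad\Ha(\partial^*E\cap B_\rho(x_0))=o(\rho).
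\end{equation}

The second inequality is \cite[Theorem~4.1]{FS}, in the form given in \cite[Proposition~2.2]{ADF}. Its point is that the partition adds almost no length to the jump set.

\begin{proposition}[Piecewise Korn--Poincar\'e inequality]\label{prop:FS}
For every small $\theta>0$ there is $C_\theta$ with the following property. If $Q'$ is a square, $z\in GSBD^2(Q')$, and $L=\Ha(J_z)+\Ha(\partial Q')$, there are a finite Caccioppoli partition $Q'=R\cup\bigcup_jP_j$ and rigid motions $a_j$ such that
\begin{gather*}
\Ha(Q'\cap\partial^*R\setminus J_z)+\sum\nolimits_j\Ha(Q'\cap\partial^*P_j\setminus J_z)\le\theta L,\qquad|R|\le\theta L^2,\\
|P_j|\ge\theta^3|Q'|,\qquad\|z-a_j\|_{L^\infty(P_j)}\le C_\theta\|e(z)\|_{L^2(Q')}\quad\text{for all }j.
\end{gather*}
\end{proposition}

The third is \cite[Theorem~4.1]{CCS}, combined with the classical Korn inequality.

\begin{proposition}[Fields with a small jump set]\label{prop:CCS}
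Let $B$ be an open rectangle of diameter $d$ and let $z\in GSBD^2(B)$. There are a set $\omega\subset B$, a field $g\in H^1(B;\R^2)$ with $g=z$ in $B\setminus\omega$, and a rigid motion $a$ such that
\[
\Per(\omega)+|\omega|^{1/2}\le C\Ha(J_z),\qquad d^{-1}\|g-a\|_{L^2(B)}+\|\nabla(g-a)\|_{L^2(B)}\le C\|e(z)\|_{L^2(B)}.
\]
The constant $C$ depends only on the aspect ratio of $B$.
\end{proposition}

\section{Setting and main results}\label{sec:results}

\subsection{Contact condition and drains}
Jumps of $GSBD$ fields need not be integrable. We therefore measure the area opened by the cracks through a flux. For $u\in GSBD^2_h$ and a polygon $P$ with outer normal $n$, we define the \emph{opening} of $u$ in $P$ by
\begin{equation}\label{eq:opening}
\mathcal O(u;P)=\int_{\partial P}u\cdot n\,d\Ha-\int_P\dv u\,dx .
\end{equation}
It is well defined when the sides of $P$ lie on the lines of a suitable full family. If $u\in SBD_{\rm loc}$, the Gauss--Green formula gives, for such polygons,
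\begin{equation}\label{eq:openSBD}
\mathcal O(u;P)=\int_{J_u\cap P}[u]\cdot\nu_u\,d\Ha .
\end{equation}

\begin{definition}[Drain]\label{def:drain}
A rectifiable set $\Gamma\subset\overline\Omega$ is a \emph{drain} for $u\in GSBD^2_h$ if there is a full family $\mathcal L$ such that $\mathcal O(u;P)\ge0$ for every polygon $P$ whose sides lie on lines of $\mathcal L$ and whose boundary does not meet $\Gamma$.
\end{definition}

This completes the definition of $\mathcal F_\kappa$ in \eqref{eq: limit}. We set $\mathcal F_\kappa(u)=+\infty$ if $u\notin GSBD^2_h$ or if $u$ has no drain.

\begin{rem}\label{rem:drain}
The fields $u$ and $u-h$ have the same drains. A drain remains a drain if it is enlarged, or changed on an $\Ha$-null set. If $u\in SBD_{\rm loc}$ satisfies \eqref{eq:CC}, then the empty set is a drain by \eqref{eq:openSBD}, and $\mathcal F_\kappa(u)$ equals \eqref{eq:griffith}. In general, \eqref{eq:CC} holds outside every drain, see Corollary~\ref{cor:CC}.
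\end{rem}

\begin{example}[Nonlocality]\label{ex:nonlocal}
Let $h=0$, $[0,L]\times[-1,1]\subset\Omega$, and $u=-(1-|x_2|)^+\chi_{(0,L)}(x_1)\,e_1$. The crack consists of a segment $S_0$ on $\{x_1=0\}$, which overlaps, and a segment $S_L$ on $\{x_1=L\}$, which opens. The total opening is zero, so the connected set $S_0\cup S_L\cup([0,L]\times\{0\})$ is a drain.

Conversely, let $\Gamma$ be any drain. Passing to complements of polygons in a large square shows that $\Gamma$ is also a drain for $-u$. By Corollary~\ref{cor:CC} it contains almost all of $S_0\cup S_L$. It also meets a.e.\ line $\{x_1=s\}$ with $0<s<L$, since the opening to the left of this line is negative. Thus the surface term of $\mathcal F_\kappa(u)$ is $\kappa(4+L)$, whereas $\Ha(J_u)=4$.
\end{example}

\subsection{From phase-field to Griffith energies}
Fix moduli $\mu,k>0$. For a symmetric matrix $A$ with deviatoric part $A_D$, let
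\[
W^+(A)=\mu|A_D|^2+\tfrac k2\big((\tr A)^+\big)^2,\qquad W^-(A)=\tfrac k2\big((\tr A)^-\big)^2,\qquad W=W^++W^-.
\]
Let $0\le\eta_\eps\le1$. We consider \eqref{eq:AMM} for $u\in h+H^1_0(\Omega;\R^2)$ and $v\in1+H^1_0(\Omega)$ with $0\le v\le1$, extended by $h$ and $1$ outside $\Omega$. Below, $\eps$ runs through an arbitrary sequence tending to zero. A bound on the energy forces $v_\eps\to1$ in $L^2$.

\begin{theorem}[Lower bound]\label{th:lower}
Let $\kappa=1$, or let $\kappa=2$ and $\eta_\eps/\eps^3\to\infty$. Assume that $u_\eps\to u$ in measure and $\sup_\eps\mathcal E_\eps(u_\eps,v_\eps)<\infty$. Then $u\in GSBD^2_h$, and $u$ has a drain $\Gamma$ with
\[
\int_\Omega W(e(u))\,dx+\Ha(J_u\setminus\Gamma)+\kappa\Ha(\Gamma)\le\liminf_{\eps\to0}\mathcal E_\eps(u_\eps,v_\eps).
\]
\end{theorem}

\begin{theorem}[Upper bound]\label{th:upper}
Let $\kappa=1$ and $\eta_\eps/\eps^3\to0$, or let $\kappa=2$ and $\eta_\eps/\eps\to0$. For every $u\in GSBD^2_h$ there are $(u_\eps,v_\eps)$ such that $u_\eps\to u$ and $v_\eps\to1$ in measure and
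\[
\limsup_{\eps\to0}\mathcal E_\eps(u_\eps,v_\eps)\le\mathcal F_\kappa(u).
\]
\end{theorem}

These two theorems prove Theorem~\ref{th:meta1}. They also show that the infimum in \eqref{eq: limit} is attained whenever it is finite. Now let $\mathcal G(u)$ be the energy \eqref{eq:griffith} if $u\in GSBD^2_h\cap SBD_{\rm loc}$ satisfies \eqref{eq:CC}, and $+\infty$ otherwise.

\begin{corollary}[Relaxation]\label{cor:relax}
The lower semicontinuous envelope of $\mathcal G$ with respect to convergence in measure is $\mathcal F_2$.
\end{corollary}

\begin{example}[Minimal energies]\label{ex:min}
Let $\Omega=(-2,2)\times(-1,1)$, $r\in(0,1)$, and $h=t(r-|x_2|)^+e_1$ in $(-3,3)^2$, with $t>0$. The field $u=h\chi_{\R^2\setminus\Omega}$ jumps on $\{\pm2\}\times(-r,r)$ and has total opening zero. Joining the two cracks by a horizontal segment gives a drain. Hence, if $\eta_\eps\ll\eps^3$,
\[
\limsup_{\eps\to0}\ \inf\mathcal E_\eps\le4+4r\qquad\text{for every }t>0.
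\]

On the other hand, $\liminf_{t\to\infty}\inf\mathcal G\ge8$. Indeed, let $\mathcal G(u_t)\le9$. The opening of $u_t$ in $[-\frac52,s]\times[-2,2]$ is nonnegative, so the flux of $u_t$ through a.e.\ line $\{x_1=s\}$, $|s|<2$, is at least $tr^2-C$. Apply Proposition~\ref{prop:FS} to $u_t/t$ in $Q'=(-2,2)^2$. Let $R'$ be the union of $R$ and of the pieces $P_j$ with $|P_j\setminus\Omega|<\theta^4$. Since $u_t$ vanishes in $Q'\setminus\Omega$, the supremum of $|u_t|/t$ on $Q'\setminus R'$ tends to zero as $t\to\infty$. There are at most $\theta^{-3}$ pieces, so
\[
|R'\setminus\Omega|+\Ha(Q'\cap\partial^*R'\setminus J_{u_t})\le C\theta .
\]
Thus, except for a set of $s$ of measure $C\theta$, the line $\{x_1=s\}$ meets $Q'\cap\partial^*R'$ only in $J_{u_t}$, and it has points of $Q'\setminus R'$ both above and below $\Omega$. For large $t$ the flux bound forces this line to enter $R'$ inside $\Omega$. It then meets $J_{u_t}$ at least twice, and $\Ha(J_{u_t})\ge8-C\theta$.
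\end{example}

\section{Structural result for the blow-up around crack points}\label{sec:blow}

Near a typical point of the crack or of the drain, we replace the displacement in a thin rectangle by a field with one straight jump, and we control the resulting change of flux. The statement plays the role of \cite[Proposition~4.1]{ADF}.

\begin{proposition}\label{prop:blow}
Let $z\in GSBD^2_0$, let $\Gamma$ be a drain for $z$ with family $\mathcal L$, let $K=J_z\cup\Gamma$, and let $\zeta\in(0,\frac18)$. For $\Ha$-a.e.\ $x_0\in K$ the following holds, in coordinates with $x_0=0$ and $\nu_K(x_0)=e_2$. Denote by $z^\pm$ the traces of $z$ at $x_0$. For every small $\rho$ there are a rectangle
\[
R=(-\rho,\rho)\times(-s^-,s^+),\qquad s^\pm\in(\zeta\rho,2\zeta\rho),
\]
rigid motions $a^\pm$, and a field $y$ of class $H^1$ in each of the sets $R^\pm=R\cap\{\pm x_2>0\}$, such that, as $\rho\to0$:
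\begin{enumerate}
\item[(a)] The horizontal sides of $R$ lie on lines of $\mathcal L$ and do not meet $K$. On them, the traces of $y$ and $z$ coincide.
\item[(b)] $y=a^\pm$ in $R^\pm\cap\{|x_2|<\zeta\rho/2\}$, and $\sup_R|a^\pm-z^\pm|=o(1)$.
\item[(c)] $\int_R(|e(y)|^2+|e(z)|^2)\,dx=o(\rho)$ and $\int_R\dv y\,dx=\int_R\dv z\,dx$.
\item[(d)] If $x_0\notin\Gamma$, there are two vertical segments $c_1,c_2$ crossing $R$, within distance $\zeta\rho/2$ of its left and right side respectively, which lie on lines of $\mathcal L$, do not meet $\Gamma$, and satisfy $\int_{c_i}|y-z|\,d\Ha=o(\rho)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $x_0$ such that $K$ has an approximate tangent line at $x_0$, the traces exist, \eqref{eq:E} holds, and $\int_{B_\rho}|e(z)|^2\,dx=o(\rho)$. If $x_0\notin\Gamma$, we also require $\Ha(\Gamma\cap B_\rho)=o(\rho)$. These properties hold at $\Ha$-a.e.\ point of $K$. Constants may depend on $\zeta$.

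\smallskip\noindent\emph{Step 1: Construction of $y$.}
The rectangles $B^\pm=\{|x_1|<\rho,\ \zeta\rho/2<\pm x_2<2\zeta\rho\}$ satisfy $\Ha(K\cap\overline{B^\pm})=o(\rho)$. Proposition~\ref{prop:CCS} gives $\omega^\pm$, $g^\pm$, and $a^\pm$ with $\Per(\omega^\pm)=o(\rho)$ and
\begin{equation}\label{eq:g}
\int_{B^\pm}\big(\rho^{-2}|g^\pm-a^\pm|^2+|\nabla(g^\pm-a^\pm)|^2\big)\,dx=o(\rho).
\end{equation}
After rescaling, $z\to z^\pm$ in measure in $B^\pm$. Since $|\omega^\pm|=o(\rho^2)$, the same holds for $a^\pm$, and therefore $a^\pm-z^\pm\to0$ uniformly in $B_{2\rho}$. By \eqref{eq:area}, the horizontal sections of $\overline{B^\pm}$ which meet $K$ or $\omega^\pm$ correspond to a set of heights of measure $o(\rho)$. So we can choose $s^\pm$ such that (a) holds with $g^\pm$ in place of $y$.

Let $\chi=\chi(x_2)$ vanish for $|x_2|\le\zeta\rho/2$, equal one for $|x_2|\ge\zeta\rho$, and satisfy $|\chi'|\le C/\rho$. The field $y_0=a^\pm+\chi(g^\pm-a^\pm)$ in $R^\pm$ satisfies (a), (b), and, by \eqref{eq:g}, the first part of (c). Put
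\[
y=y_0+t(1-\chi)\chi_{R^+}e_2,\qquad t=\frac1{2\rho}\int_R(\dv y_0-\dv z)\,dx .
\]
Then the second part of (c) holds. H\"older's inequality gives $t=o(\rho^{1/2})$, so the other properties persist, with $a^++te_2$ in place of $a^+$.

\smallskip\noindent\emph{Step 2: Proof of {\rm(d)}.}
Let $E$ be as in \eqref{eq:E}. The field $z$ is bounded outside $E$, and after rescaling both $z$ and $y$ converge in measure to $z^\pm$ in $R^\pm$. Together with \eqref{eq:g}, this gives $\int_{R\setminus E}|y-z|\,dx=o(\rho^2)$. The vertical sections of $\overline R$ which meet $\Gamma$ or $\partial^*E$, or lie in $E$, correspond to a set of abscissae of measure $o(\rho)$. Fubini's theorem now provides $c_1$ and $c_2$.
\end{proof}

\begin{corollary}\label{cor:CC}
If $\Gamma$ is a drain for $z$, then $[z]\cdot\nu_z\ge0$ $\Ha$-a.e.\ on $J_z\setminus\Gamma$.
\end{corollary}

\begin{proof}
Let $P$ be the part of $\overline R$ between $c_1$ and $c_2$, and let $l\ge\rho$ be its width. Its boundary avoids $\Gamma$. By (a)--(d),
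\[
0\le\mathcal O(z;P)=\mathcal O(y;P)+o(\rho)=l\,(z^+-z^-)\cdot e_2+o(\rho).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:lower}}\label{sec:lower}

We pass to a subsequence along which the lower limit is a limit, and we extract further subsequences without notice. Set $z_\eps=u_\eps-h$ and $z=u-h$, and assume that $z_\eps\to z$ a.e. Let
\[
m_\eps=\eps|\nabla v_\eps|^2+\frac{(1-v_\eps)^2}{4\eps}\ge(1-v_\eps)|\nabla v_\eps|,
\]
and assume that $m_\eps\,dx$ converges weakly$^*$ to a measure $\lambda$, necessarily supported in $\overline\Omega$. The energy bound and Korn's inequality in $H^1_0(\Omega;\R^2)$ give
\begin{equation}\label{eq:bounds}
\int_{\R^2}\Big(m_\eps+v_\eps^2|e(z_\eps)|^2+\eta_\eps|\nabla z_\eps|^2+\big((\dv z_\eps)^-\big)^2\Big)dx\le C .
\end{equation}

For $s\in(0,\frac18]$, the coarea formula provides a level $t_\eps\in(s,2s)$ such that
\begin{equation}\label{eq:trunc}
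A_\eps=\{v_\eps<t_\eps\}\quad\text{satisfies}\quad\Per(A_\eps)\le C/s,\quad|A_\eps|\le C\eps .
\end{equation}
The fields $\tilde z_\eps=z_\eps\chi_{\R^2\setminus A_\eps}$ have bounded strain in $L^2$, jump only on $\partial^*A_\eps$, and converge to $z$ in measure. Hence $z\in GSBD^2_0$ and $e(\tilde z_\eps)\rightharpoonup e(z)$. It follows that $v_\eps\chi_{\R^2\setminus A_\eps}e(u_\eps)\rightharpoonup e(u)$. The elastic energy density in \eqref{eq:AMM} is at least $v_\eps^2W(e(u_\eps))$, so the lower limit of the elastic energies is at least $\int_\Omega W(e(u))\,dx$. Moreover, $(\dv z_\eps)^-\chi_{A_\eps}\to0$ in $L^1$, and thus
\begin{equation}\label{eq:divliminf}
\liminf_{\eps\to0}\int_P\dv z_\eps\,dx\ge\int_P\dv z\,dx\qquad\text{for every polygon }P.
\end{equation}

Since $\int\dv z_\eps\,dx=0$, \eqref{eq:bounds} implies that $\dv z_\eps$ is bounded in $L^1$. Let $b_\eps$ be its convolution with $x/(2\pi|x|^2)$. Then $b_\eps\in H^1(Q;\R^2)$ and $\dv b_\eps=\dv z_\eps$. The sequence $(b_\eps)$ is bounded in $L^{3/2}(Q)$ and precompact in $L^1(Q)$, so we may assume that $\sum_\eps\|b_\eps-b\|_{L^1(Q)}<\infty$ for some $b$. In particular, $b_\eps\to b$ in $L^1(\ell\cap Q)$ for the lines $\ell$ of a full family. Finally, there are stream functions $\psi_\eps\in H^2(Q)$ with
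\begin{equation}\label{eq:stream}
\nabla^\perp\psi_\eps=z_\eps-b_\eps .
\end{equation}

\begin{lemma}[Limit of the stream functions]\label{lem:stream}
There are a Caccioppoli partition $(D_i)_i$ of $Q$, constants $c_i^\eps$ with $|c^\eps_i-c^\eps_k|\to\infty$ for $i\ne k$, and a function $\psi\colon Q\to\R$ such that:
\begin{enumerate}
\item[(a)] $\psi_\eps-c_i^\eps\to\psi$ a.e.\ in $D_i$.
\item[(b)] The approximate jump set $J_\psi$ is rectifiable, and $\nabla^\perp\psi=z-b$ a.e.
\item[(c)] On each line $\ell$ of a full family, the approximate limit of $\psi$ exists at all points of $Q\cap\ell\setminus J_\psi$. It jumps at the points of $\ell\cap J_\psi$, and between them it is absolutely continuous, with derivative given by $\nabla\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $s=\frac18$ in \eqref{eq:trunc} and apply Proposition~\ref{prop:F} to $\tilde z_\eps$. Every rigid motion has the form $\nabla^\perp q$ with a polynomial $q$ of degree at most two. By \eqref{eq:stream}, we obtain a partition of $Q\setminus A_\eps$ into sets $P_j^\eps$ with bounded total perimeter, and polynomials $q_j^\eps$, such that
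\begin{equation}\label{eq:gradpsi}
|\nabla(\psi_\eps-q_j^\eps)|\le C+|b_\eps|\qquad\text{in }P_j^\eps .
\end{equation}
We subdivide each $P_j^\eps$ along level sets of $\psi_\eps-q_j^\eps$, using one level in each interval $(l,l+1)$, $l\in\mathbb Z$. By the coarea formula and \eqref{eq:gradpsi}, the levels can be chosen so that the total perimeter stays bounded. After relabelling the pieces and adding constants to the polynomials, we may therefore also assume that $|\psi_\eps-q_j^\eps|\le2$ in $P_j^\eps$.

Order the pieces by decreasing area. By \cite[Theorem~4.19]{AFP}, they converge in measure to the sets $P_j$ of a Caccioppoli partition of $Q$. We discard those of area zero. By \eqref{eq:gradpsi} and the compactness theorem in $SBV$ \cite[Theorems~4.7 and 4.8]{AFP}, the functions
\[
r_\eps=\sum\nolimits_j(\psi_\eps-q_j^\eps)\chi_{P_j^\eps}
\]
converge a.e.\ to some $r\in SBV(Q)$ with $\Ha(J_r)<\infty$, and $\nabla r_\eps\rightharpoonup\nabla r$ in $L^{3/2}$.

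Since $\nabla\psi_\eps$ converges in measure and $|P_j|>0$, \eqref{eq:gradpsi} shows that the affine maps $\nabla q_j^\eps$ are bounded for each $j$. So we may assume that $q_j^\eps-q_j^\eps(0)$ converges to a polynomial $q_j$. Then $\psi_\eps-q^\eps_j(0)\to q_j+r$ a.e.\ in $P_j$, and $\nabla^\perp(q_j+r)=z-b$ there.

We may also assume that all differences $q_j^\eps(0)-q_k^\eps(0)$ converge in $[-\infty,+\infty]$. Call $j$ and $k$ equivalent if the limit is finite. Let $D_i$ be the union of the pieces in the $i$-th class, let $c_i^\eps=q_j^\eps(0)$ for one index $j$ in this class, and define $\psi$ by (a). On each $P_j$, the function $\psi$ differs from $r$ by a polynomial. This gives (b). Property (c) follows from \cite[Theorem~3.108]{AFP}, applied to the $SBV$ functions $\psi\chi_{P_1\cup\dots\cup P_N}$, because the lines of a full family meet only finitely many $P_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
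We define
\[
\Gamma=J_\psi\cup\bigcup\nolimits_i(Q\cap\partial^*D_i),\qquad K=J_z\cup\Gamma,
\]
and we set $\vartheta=\kappa$ on $\Gamma$ and $\vartheta=1$ on $K\setminus\Gamma$. In Steps 1--3 we prove
\begin{equation}\label{eq:lambda}
\lambda\ge\vartheta\,\Ha\llcorner K .
\end{equation}
In Step 4 we check that $\Gamma$ is a drain.

\smallskip\noindent\emph{Step 1: Application of the piecewise Korn--Poincar\'e inequality.}
Fix $s\in(0,\frac18)$ and a small $\theta>0$, and apply Proposition~\ref{prop:FS} to $\tilde z_\eps$ in $Q$. The pieces have area at least $\theta^3|Q|$ and $\tilde z_\eps$ converges in measure. Hence the rigid motions are bounded uniformly in $\eps$. We obtain sets $R_\eps$ and a constant $M$, which depends on $s$ and $\theta$ but not on $\eps$, such that
\begin{equation}\label{eq:Reps}
|\tilde z_\eps|\le M\ \text{ in }Q\setminus R_\eps,\qquad|R_\eps|+\Ha(Z_\eps)\le C_s\theta,\qquad\text{where }Z_\eps=Q\cap\partial^*R_\eps\setminus\partial^*A_\eps .
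\end{equation}

Fix an open set $O\subset Q$ and a direction $\xi$ such that $[z]\cdot\xi\ne0$ $\Ha$-a.e.\ on $J_z$. All but countably many directions have this property. For a line $\ell$ with direction $\xi$ put
\[
f^\theta_\eps(\ell)=\int_{\ell\cap O}m_\eps+\theta\int_\ell\big(m_\eps+v_\eps^2|e(z_\eps)|^2+\eta_\eps|\nabla z_\eps|^2\big)+\theta^{-1/2}\big(\#(Z_\eps\cap\ell)+\Ha(R_\eps\cap\ell)\big),
\]
and let $f^\theta=\liminf_{\eps\to0}f_\eps^\theta$. By \eqref{eq:area}, \eqref{eq:bounds}, \eqref{eq:Reps}, and Fatou's lemma,
\begin{equation}\label{eq:fatou}
\int f^\theta(\ell)\,d\ell\le\lambda(\overline O)+C_s\theta^{1/2}.
\end{equation}
We let $\theta$ tend to zero along a sequence, and we claim that for a.e.\ $\ell$
\begin{equation}\label{eq:line}
\liminf_{\theta\to0}f^\theta(\ell)\ge(1-4s)\sum_{x\in K\cap O\cap\ell}\vartheta(x).
\end{equation}

\smallskip\noindent\emph{Step 2: Counting layers on a line.}
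Fix a line $\ell$ on which all the slicing properties and convergences stated so far hold. Then $K\cap O\cap\ell$ has a finite number $N$ of points. Identify $\ell$ with $\R$, and choose $d>0$ such that the intervals of radius $2d$ around these points are disjoint, lie in $O$, and contain no other point of $K$.

In proving \eqref{eq:line} we may assume that $f^\theta(\ell)\le2N$, and that $\theta$ is so small that $\theta^{1/2}(2N+1)<\min\{1,d/2\}$. Along a subsequence which realizes $f^\theta(\ell)$ we then have
\begin{equation}\label{eq:goodline}
Z_\eps\cap\ell=\emptyset,\qquad\Ha(R_\eps\cap\ell)<d/2,\qquad\int_\ell\big(m_\eps+v_\eps^2|e(z_\eps)|^2+\eta_\eps|\nabla z_\eps|^2\big)\le C .
\end{equation}
In the rest of this step, constants may depend on $s$, $\theta$, and $\ell$.

A \emph{layer} is a connected component of $\{v_\eps<1-s\}\cap\ell$ which contains a point where $v_\eps\le2s$. The layers have total length at most $C\eps$, and they contain $(A_\eps\cup\partial^*A_\eps)\cap\ell$. On each layer, the integral of $m_\eps$ is at least $2\int_{2s}^{1-s}(1-t)\,dt\ge1-4s$. It is therefore enough to show that, for each of the $N$ points $x$ and all small $\eps$, at least $\vartheta(x)$ layers meet $I=(x-d,x+d)$. Suppose that this fails along a subsequence.

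If $x\notin\Gamma$, then no layer meets $I$, so $v_\eps>2s$ in $I$. By \eqref{eq:goodline}, the derivative of $z_\eps\cdot\xi$ is bounded in $L^2(I)$. This contradicts the fact that $z\cdot\xi$ jumps at $x$, see \cite[Theorem~8.1]{DM}.

Let $x\in\Gamma$. The intervals $(x-d,x)$ and $(x,x+d)$ lie in two sets $D_i$ and $D_k$, possibly equal. By \eqref{eq:goodline} and Lemma~\ref{lem:stream}(a), we can choose points $p_\eps\in(x-d,x)$ and $p'_\eps\in(x,x+d)$, outside the layers and outside the closure of the slice of $R_\eps$, such that
\begin{equation}\label{eq:endpoints}
\psi_\eps(p_\eps)-c_i^\eps-\psi(p_\eps)\to0,\qquad\psi_\eps(p'_\eps)-c_k^\eps-\psi(p'_\eps)\to0 .
\end{equation}
The interval $I_\eps=(p_\eps,p'_\eps)$ contains at most one layer $\Lambda_\eps$, and none if $\kappa=1$. Each component of $I_\eps\setminus\Lambda_\eps$ has $p_\eps$ or $p'_\eps$ as an endpoint. It contains no point of $\partial^*R_\eps$, because $Z_\eps\cap\ell=\emptyset$. Hence it lies outside $R_\eps$, and $|z_\eps|\le M$ on it. If a layer is present, then $\kappa=2$, and \eqref{eq:goodline} gives
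\[
\int_{\Lambda_\eps}|z_\eps|\le M\Ha(\Lambda_\eps)+\Ha(\Lambda_\eps)^{3/2}\|\nabla z_\eps\|_{L^2(\ell)}\le C\eps+C(\eps^3/\eta_\eps)^{1/2}\to0 .
\]
Since $z$ is bounded on $\ell$, dominated convergence yields $\int_{I_\eps}|z_\eps-z|\to0$. By \eqref{eq:stream} and Lemma~\ref{lem:stream}(b), it follows that
\[
\psi_\eps(p'_\eps)-\psi_\eps(p_\eps)-\int_{I_\eps}\nabla\psi\cdot\xi\to0 .
\]
Comparing with \eqref{eq:endpoints}, we find that $c_k^\eps-c_i^\eps+\psi(x^+)-\psi(x^-)\to0$. Thus $i=k$, and $\psi$ does not jump at $x$. This contradicts $x\in\Gamma$ and proves \eqref{eq:line}.

\smallskip\noindent\emph{Step 3: Proof of \eqref{eq:lambda}.}
We integrate \eqref{eq:line}, use Fatou's lemma and \eqref{eq:fatou}, and let $s\to0$. This gives
\[
\lambda(\overline O)\ge\int_{K\cap O}\vartheta\,|\nu_K\cdot\xi|\,d\Ha\qquad\text{for every open }O\subset Q.
\]
Hence $\lambda\ge\vartheta|\nu_K\cdot\xi|\,\Ha\llcorner K$ as measures. Taking the supremum over a countable dense set of admissible directions, we obtain \eqref{eq:lambda}.

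\smallskip\noindent\emph{Step 4: The set $\Gamma$ is a drain.}
By \eqref{eq:lambda}, $\Gamma\subset\overline\Omega$ up to an $\Ha$-null set, which we discard together with the lines that meet it. Let $P$ be a polygon with sides on lines of the full families above and with $\partial P\cap\Gamma=\emptyset$. Since $z=0$ outside $\Omega$, we may assume that $P\subset Q$. By Lemma~\ref{lem:stream}(c), $\psi$ is absolutely continuous along $\partial P$. Therefore the flux of $\nabla^\perp\psi=z-b$ through $\partial P$ vanishes. By \eqref{eq:divliminf},
\[
\int_{\partial P}z\cdot n\,d\Ha=\lim_{\eps\to0}\int_{\partial P}b_\eps\cdot n\,d\Ha=\lim_{\eps\to0}\int_P\dv z_\eps\,dx\ge\int_P\dv z\,dx .
\]
So $\Gamma$ is a drain. Since $\lambda(\R^2)=\lim_\eps\int m_\eps\,dx$, the theorem follows from \eqref{eq:lambda} and the lower bound for the elastic energy.
\end{proof}

\section{Proof of Theorem \ref{th:upper}}\label{sec:upper}

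We first reduce to polygonal configurations.

\begin{definition}[Simple pair]\label{def:simple}
A pair $(w,\Sigma)$ is \emph{simple} if the following hold.
\begin{enumerate}
\item[(i)] The field $w$ has compact support in $\Omega$ and is polynomial on each piece of a finite partition of its support into polygons.
\item[(ii)] The set $\Sigma\subset\Omega$ is a finite union of closed segments.
\item[(iii)] $[w]\cdot\nu_w\ge0$ on $J_w\setminus\Sigma$, and $\int_{S\cap J_w}[w]\cdot\nu_w\,d\Ha\ge0$ for every connected component $S$ of $\Sigma$.
\end{enumerate}
\end{definition}

\begin{theorem}[Density with drains]\label{th:density}
Let $\Gamma$ be a drain for $z\in GSBD^2_0$. There are simple pairs $(w_j,\Sigma_j)$ such that $w_j\to z$ in measure, $e(w_j)\to e(z)$ in $L^2$, and
\[
\limsup_{j\to\infty}\Ha(J_{w_j}\setminus\Sigma_j)\le\Ha(J_z\setminus\Gamma),\qquad\limsup_{j\to\infty}\Ha(\Sigma_j)\le\Ha(\Gamma).
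\]
\end{theorem}

\begin{proof}
We make several approximations in turn, and the statement follows by a diagonal argument. Replacing $z$ by $tz(\cdot/t)$ and $\Gamma$ by $t\Gamma$, with $t<1$ close to one, we may assume that $\Gamma$ and the support of $z$ are compactly contained in $\Omega$.

\smallskip\noindent\emph{Step 1: Strict contact condition.}
We argue as in \cite[Lemma~6.1]{ADF}. Let $\zeta>0$. By rectifiability and Besicovitch's theorem, there are finitely many disjoint discs $B_i\Subset\Omega$, each cut in two by a $C^1$ graph $\gamma_i$ over a line with normal $n_i$, such that the union $\gamma$ of these graphs satisfies
\[
\Ha\big(J_z\setminus(\Gamma\cup\gamma)\big)+\Ha(\gamma\setminus J_z)\le\zeta .
\]
Let $B_i^+$ be the part of $B_i$ above $\gamma_i$, and let $\varphi_i$ be the distance from $\R^2\setminus B_i$. The field $\bar y=\sum_i\varphi_i\chi_{B_i^+}n_i\in SBV$ jumps only on $\gamma$, with positive normal jump. By \eqref{eq:openSBD}, the set $\Gamma\cup(J_z\setminus\gamma)$ is a drain for $z+t\bar y$ for all $t>0$. By Corollary~\ref{cor:CC}, the normal jump of $z+t\bar y$ is positive a.e.\ on the rest of its jump set. Letting first $t$ and then $\zeta$ tend to zero, we may assume that
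\begin{equation}\label{eq:strict}
[z]\cdot\nu_z>0\qquad\Ha\text{-a.e.\ on }J_z\setminus\Gamma .
\end{equation}

\smallskip\noindent\emph{Step 2: Straightening most of the crack.}
Fix $\zeta\in(0,\frac18)$ and let $K=J_z\cup\Gamma$. We say that a point of $\Gamma$ is of \emph{drain type}, and a point of $K\setminus\Gamma$ of \emph{open type}. To a.e.\ $x_0\in K$ and every small $r<\zeta$ we associate the objects of Proposition~\ref{prop:blow} with $\rho=(1-2\zeta)r$. Then $\overline R\subset B_r(x_0)\Subset\Omega$. For small $r$ we have
\begin{equation}\label{eq:small}
\Ha(K\cap B_r(x_0)\setminus R)\le5\zeta r,\qquad\int_R\big(|e(y)|^2+|e(z)|^2\big)\,dx\le\zeta r,
\end{equation}
and the points of $K\cap B_r(x_0)$ of the same type as $x_0$ have total length at least $2\rho$. If $x_0$ is of open type, then $\tau=(z^+-z^-)\cdot e_2>0$ by \eqref{eq:strict}. In this case we also take $r$ so small that, for $l=1,2$,
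\begin{equation}\label{eq:margin}
(a^+-a^-)\cdot e_2\ge\frac\tau2\ \text{ in }R,\qquad\int_{c_l}|y-z|\,d\Ha+\int_R(|\dv y|+|\dv z|)\,dx\le\frac{\tau\zeta\rho}4 .
\end{equation}

By Besicovitch's theorem, finitely many such closed discs are disjoint and cover $K$ up to length $\zeta$. We label the corresponding objects by $i$, and note that $\sum_ir_i\le\Ha(K)$. Let $z'=y_i$ in $R_i$ and $z'=z$ elsewhere. Then
\begin{equation}\label{eq:zprime}
|\{z'\ne z\}|+\|e(z')-e(z)\|_{L^2}^2\le C\zeta\,\Ha(K).
\end{equation}

In the coordinates of $R_i$, consider the \emph{core} $M_i=\{|x_1|\le(1-\zeta)\rho_i,\ x_2=0\}$. Let $T_{i,1}$ be the closed T-shaped set formed by the left side of $R_i$ and the horizontal segment which joins it to $M_i$. Define $T_{i,2}$ in the same way on the right. Let $M^\Gamma$ and $M^J$ be the unions of the cores of drain type and of open type, and let
\[
N=\Big(K\setminus\bigcup\nolimits_iR_i\Big)\cup\bigcup\nolimits_i(T_{i,1}\cup T_{i,2}).
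\]
Then $J_{z'}\subset N\cup M^\Gamma\cup M^J$ up to a null set, by Proposition~\ref{prop:blow}(a), and
\begin{equation}\label{eq:lengths}
\Ha(N)\le\zeta+15\zeta\Ha(K),\qquad\Ha(M^\Gamma)\le\Ha(\Gamma),\qquad\Ha(M^J)\le\Ha(J_z\setminus\Gamma).
\end{equation}

\smallskip\noindent\emph{Step 3: The set $N\cup M^\Gamma$ is a drain for $z'$.}
We remove from $\mathcal L$ the lines containing a side or the core of some $R_i$, and the lines on which the slice of some $y_i$ is not its trace. Let $P$ be a polygon with sides on the remaining lines, whose boundary avoids $N\cup M^\Gamma$. Each $T_{i,l}$ lies either in the interior of $P$ or outside $P$. For the drain type, the same is true of the connected set $T_{i,1}\cup M_i\cup T_{i,2}$.

We define a polygon $P'$ which agrees with $P$ outside the rectangles.
\begin{itemize}
\item If $R_i$ is of drain type, $P'$ contains all of $R_i$ when $M_i\subset P$, and none of it otherwise.
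\item If $R_i$ is of open type, $P'\cap R_i$ consists, for each $l$ with $T_{i,l}\subset P$, of the part of $R_i$ between $c_{i,l}$ and the nearest vertical side.
\end{itemize}
The polygons $P$ and $P'$ agree near the vertical sides of all $R_i$. Thus $\partial P'$ consists of parts of $\partial P$ outside the rectangles, of parts of their horizontal sides, and of segments $c_{i,l}$. It avoids $\Gamma$, and so $\mathcal O(z;P')\ge0$.

The Gauss--Green formula in $R_i^\pm$ gives
\[
\mathcal O(z';P)-\mathcal O(z';P')=\sum_i\int_{R_i\cap\{x_2=0\}}(\chi_P-\chi_{P'})\,(a_i^+-a_i^-)\cdot e_2\,d\Ha .
\]
A rectangle of drain type contributes zero to this sum. By Proposition~\ref{prop:blow}(c), it also contributes zero to $\mathcal O(z';P')-\mathcal O(z;P')$. Now let $R_i$ be of open type, and let $n_i\in\{0,1,2\}$ be the number of sets $T_{i,l}$ contained in $P$. On the middle line of $R_i$ we have $\chi_P-\chi_{P'}\ge0$, and this difference equals one on a set of length at least $n_i\zeta\rho_i/2$. By \eqref{eq:margin}, $R_i$ contributes at least $n_i\tau_i\zeta\rho_i/4$ to the sum, and at least $-n_i\tau_i\zeta\rho_i/4$ to $\mathcal O(z';P')-\mathcal O(z;P')$. Hence $\mathcal O(z';P)\ge\mathcal O(z;P')\ge0$.

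\smallskip\noindent\emph{Step 4: Approximation outside a set of small perimeter.}
Let $\varphi_i$ be a continuous, piecewise polynomial cut-off function which equals one on $M_i$ and is supported in $\{|x_1|\le\rho_i,\ |x_2|\le\zeta\rho_i/2\}$. In the coordinates of each rectangle, put
\[
w_0=\sum\nolimits_i\varphi_i\,(a_i^+-a_i^-)\chi_{R_i^+},\qquad z_1=z'-w_0 .
\]
Then $J_{z_1}\subset N$ up to a null set. We approximate $z_1$ by a partition of unity and local affine maps, in the spirit of \cite{CC1,CFI}.

For $\delta>0$ and $p\in\delta\mathbb Z^2$ let $Q_p=p+(-\delta,\delta)^2$. Let $\phi_p$ be the bilinear hat function of $Q_p$, and let $e_p$ be the mean of $e(z_1)$ on $Q_p$. We call $p$ \emph{good} if $\Ha(J_{z_1}\cap Q_p)\le c_0\delta$, where $c_0$ is a small universal constant. For good $p$, Proposition~\ref{prop:CCS} applied to $z_1-e_px$ gives a set $\omega_p$ with $|\omega_p|\le\delta^2/4$ and an affine map $A_p$ with $e(A_p)=e_p$ such that
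\begin{equation}\label{eq:Ap}
\|z_1-A_p\|_{L^2(Q_p\setminus\omega_p)}\le C\delta\,o_p,\qquad\text{where }o_p=\|e(z_1)-e_p\|_{L^2(Q_p)} .
\end{equation}
For bad $p$ we take $\omega_p=Q_p$ and $A_p=0$. Let $\omega^\delta=\bigcup_p\omega_p$ and $w^\delta=\sum_p\phi_pA_p$. The field $w^\delta$ is continuous and piecewise polynomial, and it has compact support in $\Omega$ for small $\delta$. Since $\sum_po_p^2\to0$ as $\delta\to0$, we have, with a universal constant $C$,
\begin{equation}\label{eq:wdelta}
\Per(\omega^\delta)+\delta^{-1}|\omega^\delta|\le C\Ha(N),\qquad\|z_1-w^\delta\|_{L^2(\R^2\setminus\omega^\delta)}=o(\delta).
\end{equation}
If two corners $p,p'$ of a lattice cell are good, then \eqref{eq:Ap} controls $A_p-A_{p'}$ on half of the cell. Hence its $L^2$ norm on the whole cell is at most $C\delta(o_p+o_{p'})$. Denoting by $B^\delta$ the union of the squares $Q_p$ with $p$ bad, we conclude that
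\begin{equation}\label{eq:strain}
\|e(w^\delta)-e(z_1)\|_{L^2(\R^2\setminus B^\delta)}\to0 .
\end{equation}

\smallskip\noindent\emph{Step 5: Cutting out.}
Consider a translate of the square grid of size $\delta$. An edge is \emph{cut} if it meets $N\cup\partial^*\omega^\delta$ or is contained in $\omega^\delta$ up to a null set. For a.e.\ translation, an edge which is not cut lies outside $\omega^\delta$ up to a null set. We average over translations and use \eqref{eq:area} and \eqref{eq:wdelta}. This yields a grid whose lines belong to the family of Step 3 and for which
\begin{equation}\label{eq:grid}
\#\{\text{cut edges}\}\le\frac{C\Ha(N)}\delta,\qquad\sum_{\sigma\text{ not cut}}\int_\sigma|z_1-w^\delta|^2\,d\Ha=o(\delta).
\end{equation}
A closed square of the grid is \emph{removed} if one of its edges is cut. Let $X$ be the union of the removed squares. For small $\delta$, every square which overlaps $B^\delta$ or meets some $T_{i,l}$ is removed. We define
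\[
\Sigma=M^\Gamma\cup\bigcup_{q\text{ removed}}\partial q .
\]
Outside $X$ we set $w=w^\delta+w_0$. In a removed square $q$ with centre $x_q$ we set $w=-\alpha_S(x-x_q)$. Here $S$ is the component of $\Sigma$ containing $\partial q$, and the number $\alpha_S\ge0$ will be chosen in Step 6. The set $J_w\setminus\Sigma$ is contained in $M^J$, and on it the normal jump is positive by \eqref{eq:margin}. By \eqref{eq:lengths} and \eqref{eq:grid},
\begin{equation}\label{eq:finallength}
\Ha(J_w\setminus\Sigma)\le\Ha(J_z\setminus\Gamma),\qquad\Ha(\Sigma)\le\Ha(\Gamma)+C\zeta(1+\Ha(K)).
\end{equation}

\smallskip\noindent\emph{Step 6: Balancing the fluxes.}
For a component $S$ of $\Sigma$, let $U_S$ be the union of the removed squares with boundary in $S$ and of the other squares which meet $S\cap M^\Gamma$. For small $\delta$, a square of the second kind meets only one core. So no square belongs to two of the sets $U_S$.

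If an edge is cut or meets $M^\Gamma$, then both adjacent squares belong to the same $U_S$. Hence the edges of $\partial U_S$ are not cut, and $\partial U_S$ avoids $N\cup M^\Gamma$. By Step 3, $\mathcal O(z';U_S)\ge0$. Each edge of $\partial U_S$ borders a square which is not removed, and the trace of $w$ from that square is $w^\delta+w_0$. The Gauss--Green formula therefore gives
\begin{align*}
\int_{S\cap J_w}[w]\cdot\nu_w\,d\Ha&=\int_{\partial U_S}(w^\delta+w_0)\cdot n\,d\Ha-\int_{U_S}\dv w\,dx\\
&=\mathcal O(z';U_S)+\int_{\partial U_S}(w^\delta-z_1)\cdot n\,d\Ha+\int_{U_S}(\dv z'-\dv w)\,dx\\
&\ge2\alpha_Sn_S\delta^2-\sum_{q\subset U_S}d_q,
\end{align*}
where $n_S$ is the number of removed squares in $U_S$ and
\[
d_q=\sum_{\sigma\subset\partial q\text{ not cut}}\int_\sigma|w^\delta-z_1|\,d\Ha+\int_q|\dv z'|\,dx+\int_{q\setminus X}|\dv(w^\delta+w_0)|\,dx .
\]
We choose $\alpha_S$ so that the last line vanishes. Then $(w,\Sigma)$ is a simple pair.

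It remains to estimate the strain. The union of all $U_S$ has area $O(\delta)$. By H\"older's inequality, \eqref{eq:strain}, and \eqref{eq:grid}, it follows that $\delta^{-2}\sum_S\sum_{q\subset U_S}d_q^2\to0$. Moreover, $U_S$ consists of at most $\Lambda n_S$ squares, with $\Lambda$ independent of $\delta$ and $S$. Indeed, at most $C/\delta$ squares meet $M^\Gamma$. If $S$ contains a core $M_i$, then $U_S$ contains the squares which meet $T_{i,1}$; these are removed, and there are at least $c\zeta\rho_i/\delta$ of them. By the Cauchy--Schwarz inequality,
\[
\int_X|e(w)|^2\,dx=2\sum_S\alpha_S^2n_S\delta^2\le\frac\Lambda{2\delta^2}\sum_S\sum_{q\subset U_S}d_q^2\to0 .
\]
Together with \eqref{eq:wdelta} and \eqref{eq:strain}, this shows that $w\to z'$ in measure and $e(w)\to e(z')$ in $L^2$ as $\delta\to0$. We conclude by \eqref{eq:zprime} and \eqref{eq:finallength}, letting $\zeta\to0$.
\end{proof}

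Next we transport the overlapping material along $\Sigma$, either inside $\Sigma$ itself or in thin strips next to it.

\begin{lemma}[Channels]\label{lem:channels}
Let $(w,\Sigma)$ be a simple pair.
\begin{enumerate}
\item[(a)] There is a vector measure $\sigma$, with bounded density with respect to $\Ha\llcorner\Sigma$, such that $\Dv(w+\sigma)\ge\dv w\,dx$.
\item[(b)] There are bounded fields $w_j\in SBV$ with compact support in $\Omega$ and bounded approximate gradient which satisfy \eqref{eq:CC}. Each $w_j$ is locally Lipschitz outside a finite union $S_j\subset\Omega$ of compact $C^1$ arcs. Moreover, $w_j\to w$ in measure, $e(w_j)\to e(w)$ in $L^2$, and
\[
\limsup_{j\to\infty}\Ha(S_j)\le\Ha(J_w\setminus\Sigma)+2\Ha(\Sigma).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split $\Sigma$ into segments which meet only at their endpoints and on which $[w]\cdot\nu_w$ is a polynomial. On each segment let $\sigma$ be tangential, with a density $m$ such that $m'=-[w]\cdot\nu_w$. Then $\Dv\sigma+([w]\cdot\nu_w)\Ha\llcorner\Sigma$ is a sum of point masses at the vertices. Adding a constant to $m$ on one segment moves mass from one of its endpoints to the other. We can thus collect the whole mass of each component of $\Sigma$ at one vertex. By Definition~\ref{def:simple}(iii) this mass is nonnegative, and (a) follows.

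(b) After a further subdivision and a choice of orientation, we may assume that $m\ge0$ on each segment. In coordinates in which the segment is $[0,L]\times\{0\}$, consider the field
\[
(j,\,m'(x_1))\quad\text{in the strip }\{0<x_1<L,\ 0<x_2<m(x_1)/j\},
\]
extended by zero. It is divergence free inside the strip and tangent to the upper wall, and its strain is bounded independently of $j$. Its distributional divergence is that of $m\,e_1\Ha\llcorner([0,L]\times\{0\})$, except that the masses at the two endpoints are spread uniformly over the vertical sides of the strip.

For each vertex $p$ choose a segment $[p,p_0]$ of length $1/j$ which is parallel to none of these sides. Let $[p,p_1]$ be one of the sides at $p$. A constant field parallel to $p_0-p_1$ in the triangle $pp_0p_1$, extended by zero, moves a uniformly distributed mass from $[p,p_1]$ to $[p,p_0]$. We use such a field for every side, and we let $w_j$ be the sum of $w$ and all the fields just constructed. Then $\Dv w_j$ is obtained from $\Dv(w+\sigma)$ by spreading each point mass over the corresponding segment $[p,p_0]$. So the singular part of $\Dv w_j$ is nonnegative, which is \eqref{eq:CC}.

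The strips and triangles have total area $O(1/j)$, which gives the two convergences. Let $S_j$ consist of $\overline{J_w}\cup\Sigma$, the upper walls, the vertical sides, and the boundaries of the triangles. The total length of the upper walls tends to $\Ha(\Sigma)$, and the sides and triangles have total length $O(1/j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
The upper $\Gamma$-limit is lower semicontinuous with respect to convergence in measure. By Theorem~\ref{th:density} and Lemma~\ref{lem:channels}, it suffices to show that it is at most
\[
\int_\Omega W(e(h+w))\,dx+\Ha(S)
\]
at $u=h+w$ in the following two situations.
\begin{itemize}
\item If $\kappa=1$: $(w,\Sigma)$ is a simple pair, $\sigma$ is given by Lemma~\ref{lem:channels}(a), and $S=\overline{J_w}\cup\Sigma$.
\item If $\kappa=2$: $w$ is one of the fields $w_j$ of Lemma~\ref{lem:channels}(b), $\sigma=0$, and $S=S_j$.
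\end{itemize}
In both cases $\Dv(w+\sigma)\ge\dv w\,dx$. By the assumptions on $\eta_\eps$, we can choose $\delta=\delta_\eps$ with $\delta/\eps\to0$, and with $\eta_\eps/\delta^3\to0$ if $\kappa=1$, or $\eta_\eps/\delta\to0$ if $\kappa=2$. As in \cite{CCF}, we use that convolution preserves a one-sided bound on the divergence. Let $\varrho_\delta$ be a standard mollifier and put
\[
u_\eps=h+(w+\sigma)*\varrho_\delta .
\]
Then $u_\eps\in h+H^1_0(\Omega;\R^2)$ for small $\eps$, and $u_\eps\to u$ in measure.

Let $S^\delta$ be the $\delta$-neighbourhood of $S$. The Minkowski content of $S$ equals its length. Hence the construction of \cite{AT} gives admissible functions $v_\eps$ which vanish on $S^\delta$ and whose surface energies in \eqref{eq:AMM} have upper limit at most $\Ha(S)$.

Outside $S^\delta$ we have $e(u_\eps)=e(h)+e(w)*\varrho_\delta$. So the elastic energy there has upper limit at most $\int_\Omega W(e(u))\,dx$. In $S^\delta$ we have
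\[
(\dv u_\eps)^-\le|\dv h|+C,\qquad|\nabla(w*\varrho_\delta)|\le C\delta^{-1},\qquad|\nabla(\sigma*\varrho_\delta)|\le C\delta^{-2}.
\]
Since $|S^\delta|\le C\delta$ and $v_\eps=0$ in $S^\delta$, the elastic energy in $S^\delta$ is at most $o(1)+C\eta_\eps/\delta^3$ if $\kappa=1$, and at most $o(1)+C\eta_\eps/\delta$ if $\kappa=2$. In both cases it tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:relax}]
By Theorems~\ref{th:lower} and~\ref{th:upper} with $\eta_\eps=\eps^2$, the functional $\mathcal F_2$ is a $\Gamma$-limit, and hence it is lower semicontinuous. By Remark~\ref{rem:drain}, $\mathcal F_2\le\mathcal G$. Conversely, Theorem~\ref{th:density} and Lemma~\ref{lem:channels}(b) give, for each $u$ with $\mathcal F_2(u)<\infty$, fields $h+w_j\to u$ in measure with $\limsup_j\mathcal G(h+w_j)\le\mathcal F_2(u)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADF} S.~Almi, E.~Davoli, M.~Friedrich, \emph{Non-interpenetration conditions in the passage from nonlinear to linearized Griffith fracture}, arXiv:2204.10622.

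\bibitem{AFM} L.~Ambrosio, L.~Faina, R.~March, \emph{Variational approximation of a second order free discontinuity problem in computer vision}, SIAM J. Math. Anal. 32 (2001), 1171--1197.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AT} L.~Ambrosio, V.~M.~Tortorelli, \emph{On the approximation of free discontinuity problems}, Boll. Un. Mat. Ital. B 6 (1992), 105--123.

\bibitem{AMM} H.~Amor, J.-J.~Marigo, C.~Maurini, \emph{Regularized formulation of the variational brittle fracture with unilateral contact: numerical experiments}, J. Mech. Phys. Solids 57 (2009), 1209--1229.

\bibitem{BFM} B.~Bourdin, G.~A.~Francfort, J.-J.~Marigo, \emph{Numerical experiments in revisited brittle fracture}, J. Mech. Phys. Solids 48 (2000), 797--826.

\bibitem{CCS} F.~Cagnetti, A.~Chambolle, L.~Scardia, \emph{Korn and Poincar\'e--Korn inequalities for functions with a small jump set}, Math. Ann. 383 (2022), 1179--1216.

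\bibitem{Ch} A.~Chambolle, \emph{An approximation result for special functions with bounded deformation}, J. Math. Pures Appl. 83 (2004), 929--954.

\bibitem{CCF} A.~Chambolle, S.~Conti, G.~A.~Francfort, \emph{Approximation of a brittle fracture energy with a constraint of non-interpenetration}, Arch. Ration. Mech. Anal. 228 (2018), 867--889.

\bibitem{CC1} A.~Chambolle, V.~Crismale, \emph{A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies}, Arch. Ration. Mech. Anal. 232 (2019), 1329--1378.

\bibitem{CC2} A.~Chambolle, V.~Crismale, \emph{Compactness and lower semicontinuity in $GSBD$}, J. Eur. Math. Soc. 23 (2021), 701--719.

\bibitem{CFM} A.~Chambolle, L.~A.~D.~Ferrari, B.~Merlet, \emph{A phase-field approximation of the Steiner problem in dimension two}, Adv. Calc. Var. 12 (2019), 157--179.

\bibitem{CFI} S.~Conti, M.~Focardi, F.~Iurlano, \emph{Approximation of fracture energies with $p$-growth via piecewise affine finite elements}, ESAIM Control Optim. Calc. Var. 25 (2019), Paper No.~34.

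\bibitem{CSS} V.~Crismale, G.~Scilla, F.~Solombrino, \emph{A derivation of Griffith functionals from discrete finite-difference models}, arXiv:2001.00480.

\bibitem{DM} G.~Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc. 15 (2013), 1943--1997.

\bibitem{FM} G.~A.~Francfort, J.-J.~Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids 46 (1998), 1319--1342.

\bibitem{Fr} M.~Friedrich, \emph{A piecewise Korn inequality in $SBD$ and applications to embedding and density results}, SIAM J. Math. Anal. 50 (2018), 3842--3918.

\bibitem{FS} M.~Friedrich, F.~Solombrino, \emph{Quasistatic crack growth in 2d-linearized elasticity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 27--64.

\bibitem{Iu} F.~Iurlano, \emph{A density result for $GSBD$ and its application to the approximation of brittle fracture energies}, Calc. Var. Partial Differential Equations 51 (2014), 315--342.

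\bibitem{V} F.~Vicentini, C.~Zolesi, P.~Carrara, C.~Maurini, L.~De Lorenzis, \emph{On the energy decomposition in variational phase-field models for brittle fracture under multi-axial stress states}, Int. J. Fract. (2024).

\end{thebibliography}

\end{document}
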